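\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[authoryear,square]{natbib}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nt}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\APS}{\mathrm{APS}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\fc}{\mathsf{c}}
\newcommand{\fT}{\mathsf{T}}
\newcommand{\ka}{\mathfrak{a}}
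\newcommand{\kb}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}

\title[Equivariant index theorem without spectral flow]
{The Lorentzian Equivariant Index Theorem without Spectral Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Equivariant Lorentzian index theorem, APS boundary conditions}

\begin{document}

\begin{abstract}
We give a short proof of the equivariant index theorem of Islam and Ronge for twisted Dirac operators on compact globally hyperbolic spacetimes with APS boundary conditions. We evolve the APS projection of the past boundary with the Lorentzian Dirac equation. Up to a compact perturbation, the evolved projection splits the \emph{Riemannian} Dirac equation into a forward and a backward heat equation. The Lorentzian problem and the perturbed Riemannian problem then have isomorphic kernels and cokernels as representations of the group. The argument includes the Fredholm property and uses neither spectral flow nor Fourier integral operators.
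\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a group acts on a closed Riemannian spin manifold, the kernel and cokernel of the Dirac operator are representations. The difference of their characters is the equivariant index, which \citet{ASe} and \citet{AS} expressed as an integral over fixed points. On a manifold with boundary one imposes the boundary conditions of \citet{APS}, APS for short. The fixed-point formula then acquires a spectral boundary term, found by \citet{Do}.

Although the Lorentzian Dirac operator is hyperbolic, \citet{BS} proved that APS conditions make it Fredholm on a compact globally hyperbolic spacetime, and that the APS formula gives its index. \citet{IR} extended this to group actions. The aim of this article is a simpler proof of their theorem, which reads as follows.

\begin{thm}\label{main}
Let $(M,g)$ be a compact, even-dimensional, globally hyperbolic spin spacetime with spacelike past and future boundaries $\Sigma_0$ and $\Sigma_1$. Let $E\to M$ be a Hermitian bundle with compatible connection, and let a group $\Gamma$ act on $M$ and $E$, preserving all these structures. Denote by $D$ the twisted Dirac operator on $S^+M\otimes E$ and by $A(j)$ the one on $\Sigma_j$. Then $D_{\APS}$ is Fredholm, and for every $\gamma\in\Gamma$
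\[
\ind_\gamma(D_{\APS})
=\int_{M_\gamma}(2\pi\ri)^{-\ell}\ri^{-\ell^\perp}\ka
+\int_{\partial M_\gamma}(2\pi\ri)^{-\ell}\ri^{-\ell^\perp}\fT\ka+\kb,
\]
where
\begin{align*}
\ka&=\frac{\hat A(M_\gamma)\wedge\ch_\gamma(E)}
{\det^{1/2}\big(1-\gamma^\perp\exp(-R^\perp)\big)},\\
\kb&=-\tfrac12\big(\tr(\gamma|_{\ker A(0)})+\tr(\gamma|_{\ker A(1)})
+\eta_\gamma(A(0))-\eta_\gamma(A(1))\big).
\end{align*}
The fixed-point set $M_\gamma$ is oriented by $\gamma$ and the spin structure, and $2\ell$ and $2\ell^\perp$ are its locally constant dimension and codimension. The form $\ka$ and its transgression $\fT\ka$ are described in Sections~\ref{sec:riem} and~\ref{sec:trans}. If $M_\gamma$ is spin, then its normal bundle has a spinor bundle $SM_\gamma^\perp$, and
\[
\ka=\ri^{-\ell^\perp}\,
\frac{\hat A(M_\gamma)\wedge\ch_\gamma(E)}{\ch_\gamma(SM_\gamma^\perp)}.
\]
\end{thm}

Like \citet{BS} and \citet{IR}, we compare $D$ with a Riemannian Dirac operator, apply the Riemannian index theorem, and transgress. The difference lies in the comparison. \citet{IR} normalise the lapse function, conjugate both operators to an exact normal form, and decompose into eigenspaces of $\gamma$. On each eigenspace they apply two ``index $=$ spectral flow'' theorems of \citet{vDR}. The Fredholm property needed there goes back to the Fourier integral operator argument of \citet{BS}.

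We replace all of these steps by one observation. Let $\Pi(t)$ be the APS projection of $\Sigma_0$, evolved by the Lorentzian equation. It commutes with the Lorentzian operator by construction. A principal symbol calculation shows that it also commutes with the Riemannian operator up to a bounded error. Once this error is removed, both equations can be solved forwards on $\ran\Pi$ and backwards on $\ker\Pi$. Hence both boundary value problems reduce to the same pair of subspaces on $\Sigma_1$. The reduction commutes with $\Gamma$, so the group requires no separate treatment.

The only index theorem we use is the Riemannian one, Theorem~\ref{donnelly}, on which \citet{IR} also rely. The remaining analytic tools are textbook material: the pseudodifferential calculus on a closed manifold, and the Cauchy problems for symmetric hyperbolic and for parabolic equations. No result of \citet{IR}, \citet{BS} or \citet{vDR} is assumed.

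Several ingredients have precedents. The symbol calculation is the first step of Egorov's theorem for systems, see \citet{Co} and \citet{GS}. \citet{SW} used such a theorem to prove the Fredholm property, and then computed the index by spectral flow. The reduction of the Lorentzian problem to a pair of projections appears in \citet{BS} and in \citet[Theorem 5.6]{vDR}. Splitting an elliptic equation into two heat equations is classical, see \citet[Chapter III]{Tr}. What we have not found in the literature is the use of the hyperbolically evolved projection for this splitting. A different way around spectral flow, by a continuous Wick rotation in the $b$-calculus, is due to \citet{Am}. It concerns the non-equivariant index on asymptotically ultrastatic spacetimes.

In Section~\ref{sec:split}, we construct an invariant time function. Section~\ref{sec:setup} introduces the two Dirac operators, and Section~\ref{sec:proj} studies the evolved projection. In Section~\ref{sec:index}, we compare the indices and deduce Theorem~\ref{main}.

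\section{An invariant splitting}\label{sec:split}

\begin{nt}
Throughout, $M$ is the compact region between two disjoint smooth spacelike Cauchy hypersurfaces $\Sigma_0$ and $\Sigma_1$ of a globally hyperbolic spacetime. The group $\Gamma$ carries no topology. It acts on $M$ by isometries preserving the time orientation, so it preserves each $\Sigma_j$. We write $\Sigma=\Sigma_0$ and $I=[0,1]$.
\end{nt}

A temporal function is a smooth function with past-directed timelike gradient. We obtain an invariant one by averaging, as in \citet{Mu}. The idea of getting a compact group by restricting to $\Sigma_0$ is taken from \citet{IR}.

\begin{prop}\label{split}
There is a diffeomorphism $M\cong I\times\Sigma$ under which $\Sigma_j=\{j\}\times\Sigma$,
\[
g=-N^2dt^2+g_t\qquad\text{and}\qquad\gamma(t,x)=(t,\gamma x).
\]
Here $N$ is a positive function and $g_t$ is a family of Riemannian metrics. Both are smooth and $\Gamma$-invariant.
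\end{prop}

\begin{proof}
Every smooth spacelike Cauchy hypersurface is the zero set of a temporal function \citep[Theorem 1.2]{BeSa}. Choose such a function $\tau_j$ for $\Sigma_j$. On $M$ we have $\tau_0\ge0\ge\tau_1$, with no common zero. Thus $f=\tau_0/(\tau_0-\tau_1)$ equals $j$ on $\Sigma_j$. It is temporal, as $df$ is a positive multiple of $-\tau_1\,d\tau_0+\tau_0\,d\tau_1$.

Let $G$ be the closure of the image of $\Gamma$ in the isometry group of the closed Riemannian manifold $\Sigma_0$. It is a compact Lie group. It acts on $TM|_{\Sigma_0}$ by its differential on $T\Sigma_0$ and trivially on the normal line. For a future unit timelike $w\in TM|_{\Sigma_0}$, let $r(w)$ be the proper time at which the geodesic $\exp(sw)$ meets $\Sigma_1$. By transversality $r$ is smooth. It is $\Gamma$-invariant, hence $G$-invariant.

Fix a future unit timelike vector field on $M$, and follow the geodesic it determines at $x$ back to $\Sigma_0$. This gives $x=\exp(s(x)w(x))$ with $0\le s(x)\le r(w(x))$, where $s$ and $w$ are smooth, again by transversality. Therefore
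\[
G\times M\to M,\qquad k\cdot x=\exp\big(s(x)\,kw(x)\big),
\]
is well defined and smooth. For $k=\gamma|_{\Sigma_0}$ we have $k\cdot x=\gamma x$. By density, this map is an action of $G$ by isometries that preserve the time orientation.

Put $t(x)=\int_Gf(k\cdot x)\,dk$, using the normalised Haar measure. This function is invariant and equals $j$ on $\Sigma_j$. It is temporal because time cones are convex. The flow of the invariant vector field $\grad t/g(\grad t,\grad t)$ increases $t$ at unit speed and is orthogonal to the level sets, so it gives the splitting.
\end{proof}

\section{Set-up: Group index and Dirac operators}\label{sec:setup}

\subsection{Equivariant index}
For an equivariant Fredholm operator $T$ between unitary representations of $\Gamma$, let
\[
\ind_\gamma(T)=\tr(\gamma|_{\ker T})-\tr(\gamma|_{\coker T}),
\qquad\coker T\cong\ker T^*.
\]
Equivariant compact perturbations do not change this number. To recall why, write an equivariant operator $T'$ close to $T$ as a block matrix from $\ker T\oplus(\ker T)^\perp$ to $(\ran T)^\perp\oplus\ran T$. Its lower right block is invertible. The Schur complement is an equivariant map $\ker T\to(\ran T)^\perp$ of finite-dimensional spaces whose kernel and cokernel are isomorphic to those of $T'$. So $\ind_\gamma$ is locally constant, hence constant along $T+sC$ for compact $C$.

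\subsection{The two Dirac operators}
We use the spinor conventions of \citet{IR}. Let $\nu=-N^{-1}\partial_t$ be the past unit normal of $\Sigma_t=\{t\}\times\Sigma$. Clifford multiplication satisfies $\fc(X)^2=-g(X,X)$, and $S^+M|_{\Sigma_t}$ is the spinor bundle $S\Sigma_t$ with $\fc_\Sigma(X)=\ri\,\fc(\nu)\fc(X)$. For a Riemannian metric on $I\times\Sigma$ the same rule applies without the factor $\ri$.

We identify the bundles $S\Sigma_t\otimes E|_{\Sigma_t}$ with one Hermitian bundle $V\to\Sigma$ by parallel transport along the $t$-lines, using $dt^2+g_t$ for the spinors and $\nabla^E$ for $E$. This identification is unitary and equivariant. The twisted Dirac operators $A(t)$ of the slices become a smooth family on $V$, with principal symbols $|\xi|_t\,\sigma_t(x,\xi)$, where $\sigma_t$ is a Hermitian involution. In an orthonormal frame $(e_k)$ of $\Sigma_t$ we have $D=-\fc(\nu)\nabla_\nu+\sum_k\fc(e_k)\nabla_{e_k}$. Hence
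\begin{equation}\label{L}
L:=N\fc(\nu)D=\partial_t-\ri B(t),\qquad B(t)=NA(t)+\text{order zero}.
\end{equation}

Choose a smooth $\phi\colon I\to I$ that equals $0$ near $0$ and $1$ near $1$. Put
\[
\tilde g=dt^2+g_{\phi(t)},
\]
and let $\tilde\nabla^E$ be the pull-back of $\nabla^E$ under $(t,x)\mapsto(\phi(t),x)$, regarded as a connection on $E$ by the identification above. A reparametrisation of this kind is also used by \citet{BZ}. These structures are invariant, are products near $\partial M$, and induce the original structures on $\partial M$. Their twisted Dirac operator $\tilde D$ satisfies
\begin{equation}\label{Lt}
\tilde L:=\tilde\fc(-\partial_t)\tilde D=\partial_t+\tilde B(t),\qquad
\tilde B(t)=A(\phi(t))+\text{order zero},
\end{equation}
with $\tilde B(t)=A(j)$ near $t=j$. The factors in front of $D$ and $\tilde D$ are invariant bundle isomorphisms, so we may work with $L$ and $\tilde L$. We shall never need the terms of order zero.

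\subsection{Domains and boundary conditions}
Let $H^r=H^r(\Sigma;V)$, with the invariant norm $\|u\|_r=\|\Lambda_0^ru\|_{L^2}$, where $\Lambda_0=(1+\nabla^*\nabla)^{1/2}$ is formed at $t=0$. Up to equivalent invariant norms,
\[
L^2(M)=L^2(I;H^0),\qquad H^1(M)=L^2(I;H^1)\cap H^1(I;H^0).
\]

The principal symbol of $B$ is Hermitian, so $L$ is symmetric hyperbolic. By \citep[Chapter IV]{Ta} it has invertible evolution operators $U(t,s)=U(s,t)^{-1}$, with $U(t,t)=1$, that are bounded and jointly strongly continuous on every $H^r$. They satisfy
\[
\partial_tU(t,s)=\ri B(t)U(t,s),\qquad\partial_sU(t,s)=-\ri U(t,s)B(s)
\]
strongly as maps $H^r\to H^{r-1}$. By uniqueness they commute with $\Gamma$.

The substitution $u(t)=U(t,0)v(t)$ is an automorphism of $L^2(M)$ that turns $L$ into $\partial_t$. It therefore identifies the maximal domain
\[
\dom L=\{u\in L^2(M):Lu\in L^2(M)\}
\]
with $H^1(I;H^0)$. In particular, smooth sections are dense in $\dom L$ for the graph norm, and $u\mapsto u(j)$ is bounded from $\dom L$ to $H^0$.

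\begin{df}
Let $P_0=1_{[0,\infty)}(A(0))$ and $P_1=1_{(0,\infty)}(A(1))$. The APS conditions are
\begin{equation}\label{bc}
P_0u(0)=0,\qquad u(1)\in\ran P_1.
\end{equation}
The operators $D_{\APS}$ and $\tilde D_{\APS}$ take values in $L^2$. Their domains consist of the sections satisfying \eqref{bc} in $\dom L$ and in $H^1(M)$, respectively.
\end{df}

Put $p_t=\frac12(1+\sigma_t)$. The projection $P_j$ is a classical pseudodifferential operator of order zero with principal symbol $p_j$ \citep[Proposition 14.2]{BW}.

\section{The evolved projection}\label{sec:proj}

\begin{nt}
We write $\Psi^m$ for the smooth families, indexed by $t\in I$, of classical pseudodifferential operators of order $m$ on $V$. We write $\cO^m$ for the families that are bounded $H^{r+m}\to H^r$ and strongly continuous in $t$, for every $r\in\R$. Thus $\Psi^m\subset\cO^m$ and $\cO^m\cO^n\subset\cO^{m+n}$.
\end{nt}

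The central object is the family of equivariant projections
\[
\Pi(t)=U(t,0)P_0U(0,t)\in\cO^0.
\]
They need not be orthogonal.

\begin{lemma}\label{egorov}
There is $P\in\Psi^0$ with principal symbol $p$ such that $\Pi-P\in\cO^{-1}$. Moreover, $\Pi$ is strongly $C^1$ on every $H^r$, with $\dot\Pi\in\cO^0$.
\end{lemma}

\begin{proof}
Consider the derivation $\delta X=[L,X]=\dot X-\ri[B,X]$. The principal symbol $b=N|\xi|\sigma$ of $B$ commutes with $p$. So if $Q\in\Psi^0$ has principal symbol $p$, then $\delta Q\in\Psi^0$. Call its symbol of order zero $z$.

We claim that $z$ anticommutes with $\sigma$. Let $\varrho$ be the symbol of order $-1$ of $Q^2-Q\in\Psi^{-1}$. Taking symbols of order zero in $Q\,\delta Q+\delta Q\,Q-\delta Q=\delta(Q^2-Q)$ gives
\[
\tfrac12(\sigma z+z\sigma)=-\ri N|\xi|\,[\sigma,\varrho].
\]
Since $\sigma^2=1$, the left side commutes with $\sigma$ and the right side anticommutes with it. Both therefore vanish, which proves the claim.

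Choose $K\in\Psi^{-1}$ with principal symbol $k=(2\ri)^{-1}b^{-1}z$. By the claim, $\delta K\in\Psi^0$ has symbol $-\ri[b,k]=-z$. Thus $P=Q+K$ satisfies $\delta P\in\Psi^{-1}$. Integrating the $s$-derivative of $U(t,s)P(s)U(s,t)$, we obtain
\[
P(t)-\Pi(t)=U(t,0)\big(P(0)-P_0\big)U(0,t)+\int_0^tU(t,s)\,\delta P(s)\,U(s,t)\,ds.
\]
Both terms lie in $\cO^{-1}$, because $P(0)-P_0$ has order $-1$ and $U$ preserves every $H^r$.

Finally, the strong derivative of $\Pi$ as a map $H^r\to H^{r-1}$ is $\dot\Pi=\ri[B,P]+\ri[B,\Pi-P]$. This belongs to $\cO^0$, so $\Pi$ is strongly $C^1$ on $H^r$ itself.
\end{proof}

Both indices will be read off from the closed subspaces
\[
W^r=(1-\Pi(1))H^r,\qquad H^r_+=P_1H^r.
\]

\begin{lemma}\label{pair}
The representations
\[
\cK=W^r\cap H^r_+,\qquad\cC=H^r/(W^r+H^r_+)
\]
are finite-dimensional and, up to isomorphism, independent of $r$.
\end{lemma}

\begin{proof}
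By Lemma~\ref{egorov}, $C=P_1-\Pi(1)$ maps $H^r$ boundedly to $H^{r+1}$ for all $r$. Hence $C$ is compact on $H^r$. The elements of $W^r\cap H^r_+$ satisfy $Cu=u$, so they are smooth and form a finite-dimensional space that does not depend on $r$.

The sum $W^r+H^r_+$ contains the range of $(1-\Pi(1))+P_1=1+C$. It is therefore closed and of finite codimension. Under the $L^2$-pairing, its annihilator consists of the $w\in H^{-r}$ with $\Pi(1)^*w=w$ and $P_1^*w=0$. These satisfy $C^*w=-w$ and so are smooth. Thus the annihilator, which is dual to $\cC$, does not depend on $r$ either.
\end{proof}

\section{Equivariant index theorem}\label{sec:index}

\subsection{Comparing the Lorentzian and Riemannian indices}
We apply the following piece of linear algebra in both signatures. In each case $\cX$ encodes the boundary condition at $t=0$, and $e$ is evaluation at $t=1$.

\begin{lemma}\label{linalg}
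Let $T\colon\cX\to\cY$ and $e\colon\cX\to H^r$ be bounded equivariant surjections of Hilbert spaces. Suppose that $e$ maps $\ker T$ bijectively onto $W^r$. Then the restriction of $T$ to $e^{-1}(H^r_+)$ is Fredholm, with kernel isomorphic to $\cK$ and cokernel isomorphic to $\cC$.
\end{lemma}

\begin{proof}
The map $e$ identifies the kernel with $W^r\cap H^r_+$. For the cokernel, $T$ and $e$ induce equivariant isomorphisms
\[
\cY\big/T(e^{-1}H^r_+)\;\cong\;\cX\big/(\ker T+e^{-1}H^r_+)\;\cong\;H^r/(W^r+H^r_+).\qedhere
\]
\end{proof}

On the Riemannian side we also need to solve heat equations.

\begin{lemma}\label{heat}
Let $\Lambda\in\Psi^1$ have positive scalar principal symbol, and let $Z\in\cO^0$. Then the maps
\[
u\mapsto\big((\partial_t+\Lambda+Z)u,\,u(0)\big),\qquad
u\mapsto\big((\partial_t-\Lambda+Z)u,\,u(1)\big)
\]
are bijections from $H^1(M)$ to $L^2(M)\oplus H^{1/2}$.
\end{lemma}

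\begin{proof}
We use Lions' theorem \citep[Chapter 3, Section 4]{LM}. Let $\cV\subset\cH\subset\cV'$ be a Gelfand triple of separable Hilbert spaces. Let $Q(t)\colon\cV\to\cV'$ be a strongly continuous family with $\operatorname{Re}\langle Q(t)v,v\rangle\ge c\|v\|_\cV^2-c'\|v\|_\cH^2$ for constants $c,c'>0$. The theorem states that $u\mapsto(\dot u+Qu,u(0))$ is a bijection from $L^2(I;\cV)\cap H^1(I;\cV')$ to $L^2(I;\cV')\oplus\cH$.

Take the triple $H^1\subset H^{1/2}\subset H^0$, whose duality is $\langle f,\Lambda_0v\rangle_{L^2}$, and take $Q=\Lambda+Z$. G\aa rding's inequality for $\Lambda_0\Lambda$ gives $\operatorname{Re}\langle\Lambda v,\Lambda_0v\rangle_{L^2}\ge2c\|v\|_1^2-c''\|v\|_0^2$, uniformly in $t$. The contribution of $Z$ is bounded by a multiple of $\|v\|_0\|v\|_1$ and can be absorbed. This proves the first assertion. The second follows by reversing time.
\end{proof}

\begin{thm}\label{compare}
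Both $D_{\APS}$ and $\tilde D_{\APS}$ are Fredholm, and
\[
\ind_\gamma(D_{\APS})=\tr(\gamma|_\cK)-\tr(\gamma|_\cC)=\ind_\gamma(\tilde D_{\APS}).
\]
\end{thm}

\begin{proof}
\emph{The Lorentzian operator.} Let $\cX=\{u\in\dom L:P_0u(0)=0\}$, $r=0$ and $e(u)=u(1)$. The section $\int_0^tU(t,s)f(s)\,ds$ shows that $L\colon\cX\to L^2(M)$ is onto, and $tU(t,1)w$ shows that $e$ is onto. The kernel of $L$ in $\cX$ consists of the sections $U(t,0)u_0$ with $P_0u_0=0$. Evaluation maps it bijectively onto $U(1,0)\ker P_0=W^0$. Lemma~\ref{linalg} gives the first equality.

\emph{The Riemannian operator.} Put $\Pi_+(t)=\Pi(\phi(t))$ and $\Pi_-=1-\Pi_+$. By Lemma~\ref{egorov}, these projections act boundedly on $H^1(M)$, and $[\tilde L,\Pi_+]=\dot\Pi_++[\tilde B,\Pi_+]$ lies in $\cO^0$. The diagonal part of $\tilde L$,
\[
T:=\Pi_+\tilde L\Pi_++\Pi_-\tilde L\Pi_-=\tilde L+(\Pi_+-\Pi_-)[\tilde L,\Pi_+],
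\]
thus differs from $\tilde L$ by a bounded equivariant operator on $L^2(M)$. This difference is compact as a map $H^1(M)\to L^2(M)$. So we may replace $\tilde L$ by $T$, keeping the domain.

Choose $\Lambda\in\Psi^1$ with principal symbol $|\xi|_{\phi(t)}$, and set
\[
T_\pm=T\pm2\,\Pi_\mp\Lambda\Pi_\mp.
\]
Both operators commute with $\Pi_+$, and $T_\pm=T$ on the range of $\Pi_\pm$. Modulo $\cO^0$, Lemma~\ref{egorov} gives $\tilde B\equiv\Lambda(\Pi_+-\Pi_-)$ and $\Pi_\mp\Lambda\Pi_\mp\equiv\Lambda\Pi_\mp$. Hence
\[
T_\pm\equiv\partial_t\pm\Lambda\pmod{\cO^0}.
\]
By Lemma~\ref{heat}, the maps $u\mapsto(T_+u,u(0))$ and $u\mapsto(T_-u,u(1))$ are bijective. Each respects the decompositions of its source and target given by $\Pi_\pm$. Restrict the first to the range of $\Pi_+$ and the second to the range of $\Pi_-$, and take the direct sum. We find that
\begin{equation}\label{iso}
\begin{aligned}
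H^1(M)&\longrightarrow L^2(M)\oplus P_0H^{1/2}\oplus W^{1/2},\\
u&\longmapsto\big(Tu,\;P_0u(0),\;\Pi_-(1)u(1)\big)
\end{aligned}
\end{equation}
is bijective.

Now let $\cX=\{u\in H^1(M):P_0u(0)=0\}$, $r=\frac12$ and $e(u)=u(1)$. By \eqref{iso}, $T\colon\cX\to L^2(M)$ is onto. The trace theorem and a cut-off in $t$ show that $e$ is onto. If $u\in\cX$ and $Tu=0$, then $\Pi_+u$ is annihilated by $T_+$ and vanishes at $t=0$. So $\Pi_+u=0$ and $e(u)=\Pi_-(1)u(1)$. By \eqref{iso}, $e$ therefore maps the kernel of $T$ in $\cX$ bijectively onto $W^{1/2}$. Lemma~\ref{linalg} gives the second equality.
\end{proof}

\subsection{The Riemannian fixed-point formula}\label{sec:riem}
By Proposition~\ref{split}, the fixed-point set is $M_\gamma=I\times\Sigma_\gamma$. Along it we have
\[
TM=\ker(1-d\gamma)\oplus\ran(1-d\gamma)=TM_\gamma\oplus M_\gamma^\perp,
\]
and this decomposition is orthogonal for every invariant metric. Let $\gamma^\perp$ and $\gamma^E$ be the actions of $\gamma$ on $M_\gamma^\perp$ and on $E|_{M_\gamma}$.

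Consider any pair of invariant connections on $TM$ and $E$. Along $M_\gamma$, the endomorphisms $d\gamma$ and $\gamma^E$ are parallel. We thus get connections on $TM_\gamma$, $M_\gamma^\perp$ and $E|_{M_\gamma}$, with curvatures $R$, $R^\perp$ and $\Omega$. Put
\[
\hat A(M_\gamma)={\det}^{1/2}\frac{R/2}{\sinh(R/2)},\qquad
\ch_\gamma(E)=\tr\big(\gamma^E\exp(-\Omega)\big).
\]
All square roots are power series in the curvature with positive constant term. The expression for $\ka$ in Theorem~\ref{main} then assigns a form to each pair, and this form is closed by Chern--Weil theory. We reserve the symbol $\ka$ for the pair $(\nabla^g,\nabla^E)$, where $\nabla^g$ is the Lorentzian Levi-Civita connection. We write $\tilde\ka$ for the form of $(\nabla^{\tilde g},\tilde\nabla^E)$.

At a fixed point, $\gamma$ acts on spinors by an element $\tilde\gamma\in\Spin(M_\gamma^\perp)$. Its Clifford component of top degree is non-zero \citep[Proposition 6.14]{BGV}. We orient $M_\gamma^\perp$ so that this component is positive; in rank zero an orientation is a sign. Together with the orientation of $M$, this orients $M_\gamma$. The orientations obtained from $g$ and $\tilde g$ agree at $t=0$, hence everywhere.

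As usual, $\eta_\gamma(A)$ is the value at $s=0$ of the meromorphic continuation of
\[
\sum_{\lambda\ne0}\operatorname{sign}(\lambda)\,|\lambda|^{-s}\tr(\gamma|_{\ker(A-\lambda)}).
\]
The next result is \citep[Theorem 1.2]{Do}, with the local term evaluated by \citep[Theorems 6.11 and 6.16]{BGV}. See also \citep[Section 2.2]{Go}.

\begin{thm}[Donnelly]\label{donnelly}
Let $X$ be a compact even-dimensional Riemannian spin manifold with boundary, carrying a Hermitian bundle with compatible connection. Assume that these structures are products near $\partial X$, and let $\gamma$ be an automorphism of them. Near $\partial X$, write the twisted Dirac operator $D_X$ on positive spinors as a bundle isomorphism times $\partial_y+A_\partial$, where $y$ is the distance from the boundary. On the $H^1$-sections with $1_{[0,\infty)}(A_\partial)(u|_{\partial X})=0$, we have
\[
\ind_\gamma(D_X)=\int_{X_\gamma}(2\pi\ri)^{-\ell}\ri^{-\ell^\perp}\ka_X
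-\tfrac12\big(\eta_\gamma(A_\partial)+\tr(\gamma|_{\ker A_\partial})\big).
\]
Here $\ka_X$ is the form above for the Levi-Civita and twisting connections.
\end{thm}

\subsection{Transgression}\label{sec:trans}
Take two pairs of invariant connections, with forms $\ka_0$ and $\ka_1$. The straight line between them defines connections over $[0,1]\times M_\gamma$, and hence a closed form $\ka_s+ds\wedge\beta_s$. Closedness gives $\partial_s\ka_s=d\beta_s$. So the transgression form $\fT\ka=\int_0^1\beta_s\,ds$ satisfies $d\,\fT\ka=\ka_1-\ka_0$. On each component of $M_\gamma$, Stokes' theorem gives
\begin{equation}\label{stokes}
\int_{M_\gamma}\ka_1=\int_{M_\gamma}\ka_0+\int_{\partial M_\gamma}\fT\ka.
\end{equation}
By naturality, the pull-back of $\fT\ka$ to $\partial M_\gamma$ depends only on the pull-backs of the two pairs to $\partial M$.

In Theorem~\ref{main}, the first pair is $(\nabla^g,\nabla^E)$. The second is any pair that pulls back on $\partial M$ to the \emph{product pair}. This consists of $\nabla^E|_{\partial M}$ and the connection on $T\partial M\oplus\R\nu$ that is Levi-Civita on $T\partial M$ and makes $\nu$ parallel. Any other primitive of $\ka_1-\ka_0$ has the same boundary integral. The boundary term is therefore that of \citet{IR}, where it enters through the same identity \eqref{stokes}.

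\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{main}]
We apply Theorem~\ref{donnelly} to $\tilde D$. We have $y=t$ near $\Sigma_0$ and $y=1-t$ near $\Sigma_1$, so \eqref{Lt} gives $A_\partial=A(0)\oplus(-A(1))$. The boundary condition in that theorem is thus \eqref{bc}, and its spectral term is $\kb$. With Theorem~\ref{compare}, we conclude that $D_{\APS}$ is Fredholm and
\[
\ind_\gamma(D_{\APS})=\ind_\gamma(\tilde D_{\APS})
=\int_{M_\gamma}(2\pi\ri)^{-\ell}\ri^{-\ell^\perp}\tilde\ka+\kb.
\]
Conjugate $\nabla^{\tilde g}$ by the invariant automorphism of $TM$ that fixes $T\Sigma$ and sends $\partial_t$ to $N^{-1}\partial_t$. This leaves $\tilde\ka$ unchanged. Together with $\tilde\nabla^E$, the conjugated connection pulls back to the product pair on $\partial M$. So \eqref{stokes} holds with $\ka_0=\ka$ and $\ka_1=\tilde\ka$, and the index formula follows.

Suppose now that $M_\gamma$ is spin. Then so is $M_\gamma^\perp$, and $\ch_\gamma(SM_\gamma^\perp)=\str(\tilde\gamma\exp(-R^\perp))$, with $R^\perp$ acting in the spin representation. Put $m=\ell^\perp$. For $m=0$ this form equals $1$ by the choice of orientation. For $m>0$, each $h\in\Spin(2m)$ equals $\prod_{k=1}^m(\cos\theta_k+\sin\theta_k\,e_{2k-1}e_{2k})$ in some oriented orthonormal basis. Its supertrace on spinors and its action on $\R^{2m}$ satisfy
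\[
\str(h)=(-2\ri)^m\prod_k\sin\theta_k,\qquad\det(1-h)=\prod_k4\sin^2\theta_k.
\]
Our orientation makes $\prod_k\sin\theta_k$ positive for $h$ near $\tilde\gamma$. There, $\str(h)=\ri^{-m}\det^{1/2}(1-h)$. Expand this identity at $h=\tilde\gamma\exp(-Y)$ in powers of $Y$, and substitute $Y=R^\perp$. We obtain
\[
\ch_\gamma(SM_\gamma^\perp)=\ri^{-\ell^\perp}{\det}^{1/2}\big(1-\gamma^\perp\exp(-R^\perp)\big),
\]
which gives the second expression for $\ka$.
\end{proof}

\begin{rem}
The term of order zero in \eqref{L} was arbitrary. Adding an invariant homomorphism $S^+M\otimes E\to S^-M\otimes E$ to $D$, while keeping \eqref{bc}, therefore changes neither the Fredholm property nor the equivariant index.
\end{rem}

\subsection{Example}
In the simplest case, the representations $\cK$ and $\cC$ can be written down directly.

\begin{ex}
Let $M=I\times\mathbb S^1$ be flat, with the periodic spin structure. Twist by the trivial line bundle with connection $d+\ri\alpha t\,dx$, where $\alpha>0$, and choose the orientation so that $A(t)=-\ri\partial_x+\alpha t$. Let $z\in\mathbb S^1$ act by the rotation that multiplies $e^{\ri nx}$ by $z^n$. The evolution is diagonal in the Fourier modes, so $\Pi(t)=P_0$. Thus $W^r$ is spanned by the modes $n<0$, and $H^r_+$ by the modes $n>-\alpha$. Hence $\cC=0$, and both the Lorentzian and the Riemannian index equal $\sum_{-\alpha<n<0}z^n$.
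\end{ex}

\end{document}
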